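# A short proof that the magnetic Berezin quantization is strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu, Purice and Richard proved that the Berezin quantization defined by magnetic coherent states is a strict quantization. We give a short, self-contained proof. One change of variables shows that the Berezin operator of $f$ is an ordinary, non-magnetic pseudodifferential operator whose symbol is $f(x,\xi-A(x))+O(\sqrt\hbar)$ in the Schwartz topology. The theorem then follows from Taylor's formula and Plancherel's theorem. The proof also covers magnetic fields of polynomial growth and gives the sharp rate in Dirac's condition.

## 1. The theorem

Write $\mathcal S=\mathcal S(\mathbb R^{2N})$, and let $C^\infty_{\rm pol}$ be the class of smooth functions whose derivatives of every order $\ge0$ are polynomially bounded. Fix a window $v\in\mathcal S(\mathbb R^N)$ with $\|v\|_2=1$ and a vector potential $A\in C^\infty_{\rm pol}(\mathbb R^N;\mathbb R^N)$. The magnetic field and the circulation of $A$ from $z$ to $x$ are

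$$
B_{jk}=\partial_jA_k-\partial_kA_j,\qquad
\Gamma(z,x)=\int_0^1(x-z)\cdot A\big(z+s(x-z)\big)\,ds .
$$

For $0<\hbar\le1$ put

$$
\phi_z(x)=\hbar^{-N/4}e^{i\Gamma(z,x)/\hbar}\,v\Big(\frac{x-z}{\sqrt\hbar}\Big),
\qquad
\psi_{z,\zeta}(x)=e^{ix\cdot\zeta/\hbar}\phi_z(x).
$$

The *magnetic Berezin operator* of $f\in\mathcal S$ is the operator on $L^2(\mathbb R^N)$ given by the norm-convergent integral

$$
T_\hbar(f)=(2\pi\hbar)^{-N}\iint f(z,\zeta)\,|\psi_{z,\zeta}\rangle\langle\psi_{z,\zeta}|\,dz\,d\zeta. \tag{1}
$$

This is the operator $\mathfrak B^A_\hbar(f)$ of [MPR]. The coherent vectors there carry an extra constant phase, which cancels in (1). Clearly $T_\hbar(f)$ is self-adjoint for real $f$ and positive for $f\ge0$.

The canonical and magnetic Poisson brackets are

$$
\{f,g\}=\nabla_xf\cdot\nabla_\xi g-\nabla_\xi f\cdot\nabla_xg,
\qquad
\{f,g\}_B=\{f,g\}+\sum_{j,k}B_{jk}(x)\,\partial_{\xi_j}f\,\partial_{\xi_k}g. \tag{2}
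$$

For operators, $O(\cdot)$ always refers to the operator norm.

**Theorem.** *For all $f,g\in\mathcal S$ the following hold.*

* **(R)** (Rieffel) *The map $\hbar\mapsto T_\hbar(f)$ is norm continuous on $(0,1]$, and $\|T_\hbar(f)\|\to\|f\|_\infty$ as $\hbar\to0$.*
* **(N)** (von Neumann) $\;T_\hbar(f)T_\hbar(g)=T_\hbar(fg)+O(\sqrt\hbar)$.
* **(D)** (Dirac) $\;\frac1{i\hbar}[T_\hbar(f),T_\hbar(g)]=T_\hbar(\{f,g\}_B)+O(\sqrt\hbar)$.

*In particular, $T_\hbar$ is a strict quantization of $\big(\mathcal S(\mathbb R^{2N};\mathbb R),\cdot,\{\cdot,\cdot\}_B\big)$ in the sense of [MPR, Theorem 3.1].*

**A sign correction.** The bracket (2) matches the commutation relations [MPR, (1.4)] of the position $Q$ and the momentum $\Pi=-i\hbar\nabla-A$, namely

$$\tfrac1{i\hbar}[Q_j,\Pi_k]=\delta_{jk},\qquad \tfrac1{i\hbar}[\Pi_j,\Pi_k]=B_{jk}.$$

The bracket printed in [MPR, §1.1] has the opposite sign in its canonical part. This slip has to be corrected even when $B=0$: by (R) and (D), with the printed sign the norm of the error in Dirac's condition tends to $2\|\{f,g\}\|_\infty$.

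## 2. Earlier work and what is new

The notion of strict quantization is due to Rieffel [R]; see also Landsman [La]. For $A=0$ and Gaussian $v$ the result is classical; see Coburn [Cb] and [La].

For variable fields and general windows, the best previous result known to us is [MPR, Theorem 3.1], and we know of no other proof of it. It assumes in addition that $B$ and all its derivatives are bounded, and it gives no rates. Its proof has three parts:

1. the strict quantization theorem of Măntoiu and Purice [MP] for the magnetic Weyl calculus, which uses results on continuous fields of twisted crossed product $C^*$-algebras;
2. a comparison of the Berezin and magnetic Weyl quantizations;
3. a separate computation for Dirac's condition, which splits the commutator into four terms and expands fluxes of $B$ through pentagons.

**What is new.** Our proof replaces these three parts by one formula, (5) below, and the non-magnetic product rule. It uses no magnetic Weyl calculus, no $C^*$-algebra theory and no flux integrals, and it relies on no result from the references. The field $B$ enters only once, through the chain rule.

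The statement is also stronger: $B$ need not be bounded, and there is a rate. Section 4, which is not needed for the Theorem, determines exactly when the rate in (D) can be improved.

**The idea.** An approximation of $T_\hbar(f)$ with error $O(\sqrt\hbar)$ in operator norm does not give (D), because the commutator is divided by $\hbar$. An error $O(\sqrt\hbar)$ in the Schwartz topology of the *symbol* does give it. One first applies the commutator formula to the exact symbols, which removes the factor $1/\hbar$, and only then approximates.

**Borrowed ingredients.** Lemma 1 is textbook material [Z, Chapter 4], and we include its proof. The coordinates $(x,x+\hbar p)$ are those of Connes' tangent groupoid [Cn]. The minimal coupling identity (6) is classical. Lein [Le, §1.1] uses it to compare the magnetic and ordinary Weyl calculi, for potentials with bounded derivatives. The kernel of $T_\hbar(f)$ and its rescaling by $\sqrt\hbar$ appear in [MPR, §2.2], where they are used for the comparison with magnetic Weyl operators.

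## 3. Proof of the Theorem

Throughout, $\varepsilon=\sqrt\hbar$. A family of functions is $O_{\mathcal S}(\varepsilon^k)$ if each of its Schwartz seminorms is $O(\varepsilon^k)$.

### 3.1. The non-magnetic product rule

Let $U_yu=u(\cdot+y)$. For $\sigma\in\mathcal S$ put

$$
\hat\sigma(x,p)=(2\pi)^{-N}\int e^{-ip\cdot\xi}\sigma(x,\xi)\,d\xi,
\qquad
\operatorname{Op}_\hbar(\sigma)=\int\hat\sigma(x,p)\,U_{\hbar p}\,dp. \tag{3}
$$

Here functions of $x$ act by multiplication, and the operator integral is taken in the strong sense. This is the usual Kohn–Nirenberg quantization. The map $\sigma\mapsto\hat\sigma$ is a topological isomorphism of $\mathcal S$.

**Lemma 1.** *Uniformly for $\sigma,\tau$ in bounded subsets of $\mathcal S$,*

(a) $\operatorname{Op}_\hbar(\sigma)=O(1)$;

(b) $\operatorname{Op}_\hbar(\sigma)\operatorname{Op}_\hbar(\tau)=\operatorname{Op}_\hbar(\sigma\tau-i\hbar\,\nabla_\xi\sigma\cdot\nabla_x\tau)+O(\hbar^2)$.

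*Moreover, for each fixed $\sigma\in\mathcal S$,*

(c) $\liminf_{\hbar\to0}\|\operatorname{Op}_\hbar(\sigma)\|\ge\|\sigma\|_\infty$.

*Proof.* (a) Translations are unitary, so $\|\operatorname{Op}_\hbar(\sigma)\|\le\int\|\hat\sigma(\cdot,p)\|_\infty\,dp$.

(b) By (3),

$$
\operatorname{Op}_\hbar(\sigma)\operatorname{Op}_\hbar(\tau)=\iint\hat\sigma(x,p)\,\hat\tau(x+\hbar p,r)\,U_{\hbar(p+r)}\,dp\,dr .
$$

Replace $\hat\tau(x+\hbar p,r)$ by its Taylor polynomial $\hat\tau(x,r)+\hbar\,p\cdot\nabla_x\hat\tau(x,r)$. The Fourier transform turns products into convolutions, and $p\hat\sigma$ is the transform of $-i\nabla_\xi\sigma$, so we obtain the stated main term. The error has norm at most

$$
\frac{\hbar^2}{2}\int|p|^2\,\|\hat\sigma(\cdot,p)\|_\infty\,dp\,\int\|\nabla_x^2\hat\tau(\cdot,r)\|_\infty\,dr .
$$

(c) Fix $\xi\in\mathbb R^N$ and a unit vector $u\in L^2$. By strong continuity of translations and dominated convergence,

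$$
e^{-ix\cdot\xi/\hbar}\operatorname{Op}_\hbar(\sigma)\big(e^{ix\cdot\xi/\hbar}u\big)
=\int\hat\sigma(x,p)\,e^{ip\cdot\xi}\,U_{\hbar p}u\,dp\;\longrightarrow\;\sigma(\cdot,\xi)\,u
\quad\text{in }L^2 .
$$

Hence $\liminf\|\operatorname{Op}_\hbar(\sigma)\|\ge\|\sigma(\cdot,\xi)u\|_2$. Take the supremum over $u$ and $\xi$. ∎

### 3.2. The ordinary symbol of a magnetic Berezin operator

Put $f^A(x,\xi)=f(x,\xi-A(x))$.

**Lemma 2.** *If $f\in\mathcal S$, then $f^A\in\mathcal S$, and there are $f_\varepsilon\in\mathcal S$ such that*

$$
T_\hbar(f)=\operatorname{Op}_\hbar(f_\varepsilon),\qquad f_\varepsilon=f^A+O_{\mathcal S}(\varepsilon).
$$

*In particular, by Lemma 1(a),*

$$
T_\hbar(f)=\operatorname{Op}_\hbar(f^A)+O(\varepsilon). \tag{4}
$$

*Proof.* Integrating over $\zeta$ in (1) shows that $T_\hbar(f)$ has the integral kernel

$$
\hbar^{-N}\int\hat f\Big(z,\frac{y-x}{\hbar}\Big)\,\phi_z(x)\,\overline{\phi_z(y)}\,dz .
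$$

Substitute $y=x+\hbar p$ and $z=x-\varepsilon t$. This gives $T_\hbar(f)=\int a_\varepsilon(x,p)\,U_{\hbar p}\,dp$, where

$$
a_\varepsilon(x,p)=\int\hat f(x-\varepsilon t,p)\;v(t)\,\overline{v(t+\varepsilon p)}\;e^{-i\theta}\,dt. \tag{5}
$$

With $G(z,x)=\nabla_x\Gamma(z,x)$, the phase is

$$
\theta=\frac{\Gamma(z,x+\hbar p)-\Gamma(z,x)}{\hbar}
=\int_0^1p\cdot G(x-\varepsilon t,\;x+s\varepsilon^2p)\,ds .
$$

The last expression contains no negative power of $\varepsilon$, so (5) makes sense for all $\varepsilon\in[0,1]$. Since $G(x,x)=A(x)$ and $\|v\|_2=1$,

$$
a_0(x,p)=e^{-ip\cdot A(x)}\hat f(x,p)=\widehat{f^A}(x,p).
$$

Now $G$ is real and belongs to $C^\infty_{\rm pol}$. So every derivative of the integrand of (5) with respect to $(\varepsilon,x,p)$ is a finite sum of terms

$$
(\partial^\alpha\hat f)(x-\varepsilon t,p)\;v(t)\;P(\varepsilon,x,p,t),
$$

where $P$ is polynomially bounded in $(x,p,t)$, uniformly in $\varepsilon\in[0,1]$. Each such term decays faster than any power of $1+|x|+|p|+|t|$, uniformly in $\varepsilon$, because $\hat f$ and $v$ are Schwartz functions and

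$$
1+|x|+|p|+|t|\le2\,(1+|x-\varepsilon t|+|p|)\,(1+|t|).
$$

We may therefore differentiate under the integral sign, and for every $k\ge0$ the family $(\partial_\varepsilon^ka_\varepsilon)_{0\le\varepsilon\le1}$ is bounded in $\mathcal S$. In particular, $a_0\in\mathcal S$ and $a_\varepsilon=a_0+O_{\mathcal S}(\varepsilon)$. Define $f_\varepsilon$ by $\widehat{f_\varepsilon}=a_\varepsilon$. ∎

### 3.3. The three conditions

**Proof of (N).** We have $f^Ag^A=(fg)^A$. By (4) and Lemma 1(a,b),

$$
T_\hbar(f)T_\hbar(g)=\operatorname{Op}_\hbar(f^Ag^A)+O(\varepsilon)=T_\hbar(fg)+O(\varepsilon).
$$

**Proof of (D).** The chain rule gives

$$
\partial_{\xi_j}(f^A)=(\partial_{\xi_j}f)^A,\qquad
\partial_{x_j}(f^A)=\Big(\partial_{x_j}f-\sum_k\partial_jA_k\,\partial_{\xi_k}f\Big)^A,
$$

and hence

$$
\{f^A,g^A\}=(\{f,g\}_B)^A. \tag{6}
$$

Also $\{f,g\}_B\in\mathcal S$, since $B\in C^\infty_{\rm pol}$. The families $f_\varepsilon$ and $g_\varepsilon$ are bounded in $\mathcal S$, so Lemma 1(b) applies to them in both orders. The terms $f_\varepsilon g_\varepsilon$ cancel exactly, and we get

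$$
\begin{aligned}
\tfrac1{i\hbar}[T_\hbar(f),T_\hbar(g)]
&=\operatorname{Op}_\hbar(\{f_\varepsilon,g_\varepsilon\})+O(\hbar)\\
&=\operatorname{Op}_\hbar(\{f^A,g^A\})+O(\varepsilon)&&\text{by Lemmas 2 and 1(a)}\\
&=T_\hbar(\{f,g\}_B)+O(\varepsilon)&&\text{by (6) and (4).}
\end{aligned}
$$

**Proof of (R).** By dominated convergence, each unit vector $\psi_{z,\zeta}\in L^2$ depends continuously on $\hbar\in(0,1]$. Since $f$ is integrable, dominated convergence in (1) shows that $T_\hbar(f)$ is norm continuous on $(0,1]$.

Plancherel's theorem in $\zeta$ gives, for $u\in L^2$,

$$
(2\pi\hbar)^{-N}\iint|\langle\psi_{z,\zeta},u\rangle|^2\,d\zeta\,dz
=\iint|\phi_z(x)|^2|u(x)|^2\,dx\,dz=\|u\|_2^2 .
$$

By (1) and the Cauchy–Schwarz inequality, it follows that $\|T_\hbar(f)\|\le\|f\|_\infty$. Conversely, (4) and Lemma 1(c) give

$$
\liminf_{\hbar\to0}\|T_\hbar(f)\|\ge\|f^A\|_\infty=\|f\|_\infty .
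$$

This completes the proof of the Theorem. ∎

## 4. Complement: the sharp rate

One more term in the Taylor expansion of (5) identifies the leading error. Let $c=\int t\,|v(t)|^2\,dt$ be the centre of the window.

**Proposition.** *For $f,g\in\mathcal S$, the error in (N) is $O(\hbar)$, and*

$$
\tfrac1{i\hbar}[T_\hbar(f),T_\hbar(g)]-T_\hbar(\{f,g\}_B)=\sqrt\hbar\;T_\hbar(E)+O(\hbar),
\qquad
E=\tfrac12\sum_{j,k}(c\cdot\nabla B_{jk})\,\partial_{\xi_j}f\,\partial_{\xi_k}g .
$$

*If $c\cdot\nabla B\equiv0$, for instance if $|v|$ is even or $B$ is constant, then the error in (D) is $O(\hbar)$. Otherwise it has exact order $\sqrt\hbar$ for some real $f,g\in\mathcal S$.*

*Proof.* Differentiating the definition of $\Gamma$ gives

$$
(\partial_{z_j}G_k)(x,x)=\int_0^1\big[(1-s)\,\partial_jA_k(x)-s\,\partial_kA_j(x)\big]\,ds=\tfrac12B_{jk}(x).
$$

Thus $\partial_\varepsilon\theta|_{\varepsilon=0}=-\frac12\sum_{j,k}t_jB_{jk}(x)p_k$, and (5) yields

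$$
\partial_\varepsilon a_\varepsilon\big|_{\varepsilon=0}=e^{-ip\cdot A(x)}\big(-c\cdot\nabla_x+ip\cdot\beta(x)\big)\hat f,
\qquad
\beta_k=\tfrac12\sum_jc_jB_{jk}-i\int v\,\partial_k\bar v\,dt .
$$

Let $D=-c\cdot\nabla_x+\beta(x)\cdot\nabla_\xi$. Since $\partial_\varepsilon^2a_\varepsilon$ is bounded in $\mathcal S$, we obtain

$$
f_\varepsilon=(f+\varepsilon Df)^A+O_{\mathcal S}(\hbar). \tag{7}
$$

As $D$ is a derivation, (7) gives $f_\varepsilon g_\varepsilon=(fg)_\varepsilon+O_{\mathcal S}(\hbar)$. By Lemma 1, the error in (N) is $O(\hbar)$.

Likewise, Lemma 1 together with (6), (7) and (4) shows that the error in (D) is $\varepsilon\,T_\hbar(E')+O(\hbar)$, where

$$
E'=\{Df,g\}_B+\{f,Dg\}_B-D\{f,g\}_B .
$$

All terms containing second derivatives of $f$ or $g$ cancel, leaving

$$
E'=\sum_{j,k}\big(c\cdot\nabla B_{jk}-\partial_j\beta_k+\partial_k\beta_j\big)\,\partial_{\xi_j}f\,\partial_{\xi_k}g .
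$$

Up to a constant vector, $\beta=\frac12(c\cdot\nabla)A-\frac12\nabla(c\cdot A)$. Hence $\partial_j\beta_k-\partial_k\beta_j=\frac12\,c\cdot\nabla B_{jk}$, and $E'=E$.

Finally, suppose that $c\cdot\nabla B_{jk}(x_0)\ne0$. Choose real $f,g\in\mathcal S$ equal to $\xi_j$ and $\xi_k$, respectively, near $(x_0,0)$. Then (R) gives $\|T_\hbar(E)\|\to\|E\|_\infty>0$. ∎
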